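\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\Fp{{\mathbb F}_p}
\def\Asw{{\mathcal A}^{sw}}
\def\calG{{\mathcal G}}
\def\calP{{\mathcal P}}
\def\calZ{{\mathcal Z}}
\def\lie{\mathfrak{lie}}
\def\attr{\mathfrak{tr}}
\def\wTFo{\mathit{wTF}^o}
\def\rTF{\mathit{rTF}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

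\begin{document}

\title[Homomorphic Expansions beyond Ribbon Foams]{Homomorphic Expansions beyond Ribbon Foams: From Kashiwara and Vergne Back to Alexander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso identified the homomorphic universal finite type invariants of w-tangled foams with the solutions of the Kashiwara--Vergne problem. Their foams are diagrams modulo moves. These depict only ribbon surfaces, and their relation with isotopy was left to a conjectural Reidemeister theorem.

We show that every Kashiwara--Vergne solution gives a homomorphic isotopy invariant of knotted foams in the 4-ball, ribbon or not, which extends the invariant of Bar-Natan and Dancso with all its trees and wheels. We ask only that each component have an end or a cap. In particular, their theorem holds for isotopy classes of such ribbon foams, with no Reidemeister theorem assumed.

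The main step is algebraic. If a finitely presented group has the first and second homology of a free group, then its rational relative Alexander module over every lower central quotient has a square presentation matrix, whatever the deficiency of the group. The determinant of this matrix supplies the wheels.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Hopes}
The theory of w-knotted objects \cite{WKO} grew out of the hope that difficult equations in algebra can be read as statements about topology. Its main theorem concerns the circuit algebra $\wTFo$ of w-tangled foams and its projectivization (associated graded structure), the space $\Asw$ of arrow diagrams. It says that group-like homomorphic expansions $Z\colon\wTFo\to\Asw$ exist, and that finding one is equivalent to solving the Kashiwara--Vergne (KV) problem in the form given by Alekseev and Torossian \cite{AT}:
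\[
F\in\operatorname{TAut}_2,\qquad F(x+y)=\log(e^xe^y),\qquad j(F)\in\operatorname{im}\tilde\delta .
\]
See \cite[Theorems 6.8 and 6.9]{WKO}. After a minor normalization of $Z$, the correspondence is a bijection \cite[Theorem 4.9]{WKO2}.

The topological side of this theorem is incomplete in two ways. First, $\wTFo$ is defined by generators and relations. A tubing map $\delta$ takes it to knotted surfaces, but the theorem does not say that diagrams of isotopic surfaces have the same $Z$ (see \cite[Comment 6.2]{WKO}). Second, $\delta$ reaches only ribbon surfaces. Already the 2-twist-spun trefoil is missed, and the definition of $Z$, crossing by crossing, has no meaning for it. One would like a KV solution to be an invariant of knotted surfaces as they are.

\subsection{Results}
Call a foam \emph{anchored} if each component of its skeleton has an end or a cap. This includes long 2-knots, 2-string links, links of 2-spheres, and foams on long trivalent graphs. It also includes every foam used in deriving the KV equations. Precise definitions are in Section~\ref{sec:foams}.

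\begin{theorem}\label{thm:main}
Let $Z\colon\wTFo\to\Asw$ be a group-like homomorphic expansion. There is an $\Asw$-valued isotopy invariant $\bar Z$ of all anchored knotted foams in $B^4$, ribbon or not, with the following properties.
\begin{enumerate}
\item $\bar Z(\delta D)=Z(D)$ for every anchored w-tangled foam $D$.
\item $\bar Z$ commutes with the circuit algebra operations, orientation switches, the adjoint, unzips, disk unzips and deletions of long strands, whenever the output is anchored.
\item $\bar Z(T)$ depends only on the fundamental group of the exterior of $T$, marked by its meridians and longitudes.
\end{enumerate}
\end{theorem}

Let $\rTF$ be the algebraic structure of anchored ribbon foams up to isotopy, that is, the image under $\delta$ of the anchored part of $\wTFo$.

\begin{corollary}\label{cor:KV}
The projectivization of $\rTF$ is the anchored part of $\Asw$. The group-like homomorphic expansions of $\rTF$ are in bijection with those of $\wTFo$, so the normalized ones are in bijection with the solutions of the KV problem. Each of them extends to a homomorphic invariant of all anchored knotted foams.
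\end{corollary}

We do not treat components with neither ends nor caps, such as tori; see Section~\ref{subsec:closed}.

\subsection{The Wider Picture}
The sequels \cite{WKO2,DHR} sharpen the correspondence with KV solutions and determine its symmetries, still for diagrams. The tree-and-wheel invariant of balloons and hoops in \cite{BN} is also defined on diagrams of ribbon objects, and its topological meaning is conditional there on a Reidemeister conjecture.

Parts of $Z$ have long been understood topologically. Its trees are Milnor invariants, which exist for all 2-string links by Stallings' theorem; see \cite{ABMW,AMW}. For a single ribbon 2-knot its wheels are the Alexander polynomial \cite{HKS,HS,WKO}, and Alexander polynomials of closures are used for welded string links in \cite{CM}. Noncommutative Alexander invariants with values in cyclic words or in $K_1$ are known for boundary links \cite{GL,GK,RS}. Nozaki, Sato and Suzuki \cite{NSS} define one for homology cylinders and show that it is of finite type. Our determinant is modelled on these.

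Those constructions rely on a map onto a free group, or on the torsion of an entire exterior. Neither serves here. A general link group has no suitable map onto a free group. The torsion of the exterior of a long 2-knot is, by duality, $\Delta(t)/\Delta(t^{-1})$ up to units, and this is trivial for all spun knots although $Z$ is not. So we need a determinant of the \emph{first} Alexander module alone.

For a ribbon string link the Wirtinger presentation provides a square matrix. In general there are too many relators, and the difficulty is visible even in commuting variables. If a two-strand link had the module $\bbQ[s^{\pm1},t^{\pm1}]/(s-1,2t-1)$, its Alexander polynomial would be $1$ and would become $2t-1$ when a strand is deleted. No homomorphic invariant behaves in this way. Theorem~\ref{thm:square} says that such modules never occur, over any lower central quotient.

\subsection{Plans}
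Section~\ref{sec:foams} passes from foams to groups. Section~\ref{sec:alex} constructs the determinant and can be read on its own. Section~\ref{sec:tw} compares it with $Z$, and Section~\ref{sec:ext} proves the two results above. Some odds and ends and a short glossary follow. Invariants have rational coefficients throughout.

\section{Knotted Foams}\label{sec:foams}

\begin{quote}\small\textbf{Section Summary.}
In~\ref{subsec:top} we define knotted foams with no ribbon condition. In~\ref{subsec:marked} we record what we need to know about their groups. In~\ref{subsec:cut} we cut an anchored skeleton down to a union of strands.
\end{quote}

\subsection{Foams in the 4-Ball}\label{subsec:top}
A \emph{skeleton} $S$ is a finite directed graph with univalent and trivalent vertices. A univalent vertex is an \emph{end} or a \emph{cap}. A trivalent vertex has a cyclic order, and also a type as in \cite[Section 6.1]{WKO}, which we carry along as a label. From now on all skeleta are anchored: every component has a univalent vertex.

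Choose in each component a univalent vertex, its \emph{root}, and a subtree whose vertices are the root and all the trivalent vertices. We call the union $\tau$ of these trees a \emph{forest} for $S$, and the edges outside $\tau$ its \emph{strands}. The number of strands is the number of edges minus the number of trivalent vertices.

The abstract foam $\Sigma_S$ is $S\times S^1$ with a disk attached at each cap. To thicken it, let $F_S$ be the ribbon surface of $S$. Let $N_S$ be $F_S\times[-1,1]\times S^1$, with $(\text{square})\times D^2$ attached along $(\text{square})\times S^1$ at each cap.

\begin{definition}
A \emph{knotted foam} with skeleton $S$ is a smooth orientation preserving embedding $N_S\to B^4$ that meets $\partial B^4$ exactly in the solid tori at the ends. These must be untwisted neighbourhoods of a standard row of unlinked horizontal rings. Embeddings are taken up to isotopy fixing the ends, and up to rotating the circle factor through full turns along edges.
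\end{definition}

The tubing map $\delta$ of \cite{Sa} and \cite[Sections 3.1.1 and 6.1]{WKO} sends w-tangled foams to knotted foams, and all the operations make sense for knotted foams.
\begin{itemize}
\item The circuit algebra operations are generated by relabelling, by disjoint union (boundary connected sum, possibly with a trivial strand), and by \emph{stitching} two ends with a standard tube in a collar of $\partial B^4$.
\item Unzips, disk unzips and deletions restrict the embedding to the evident copy of $N_{S'}$ in $N_S$, where $S'$ is the new skeleton.
\item An orientation switch reverses one edge. The adjoint reverses all edges, all cyclic orders and the circle, and returns the ends to standard position by flipping the rings over.
\end{itemize}
Here we follow the corrigendum to \cite{WKO2}, which replaces the edgewise adjoints of \cite{WKO} by this global one. No operation removes a component without univalent vertices. So an expression with anchored output is anchored at every stage.

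\subsection{Marked Groups}\label{subsec:marked}

\begin{definition}\label{def:marked}
A \emph{marked group} on $S$ is a finitely presented group $\pi$ with a \emph{meridian} $m_e$ and a \emph{longitude} $\ell_e$ for each edge $e$. Writing $m_e^+=\ell_e^{-1}m_e\ell_e$, we require the following.
\begin{enumerate}
\item At each trivalent vertex, the product in cyclic order of the $m_e$ for outgoing edges and the $(m_e^+)^{-1}$ for incoming edges is $1$.
\item $H_1(\pi;\bbZ)$ is the Abelian group $H_S$ generated by the $m_e$ subject only to these relations.
\item $H_2(\pi;\bbZ)=0$.
\end{enumerate}
A \emph{gauge transformation} assigns $g_v\in\pi$ to each vertex $v$, with $g_v=1$ at ends. On an edge from $u$ to $v$ it acts by $(m_e,\ell_e)\mapsto(g_u^{-1}m_eg_u,\,g_u^{-1}\ell_eg_v)$. Let $\calG(S)$ be the set of marked groups up to isomorphism and gauge transformation. Let $\calG_n=\calG(\uparrow_n)$, where $\uparrow_n$ is $n$ long strands.
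\end{definition}

Given a forest, the relations (1) express the meridians on the forest through those on the strands, working towards the roots. Thus $H_S$ is free Abelian on the strands.

The operations act on marked groups as follows. (Unzips are shown for one choice of directions; the others differ by orientation switches.)
\begin{itemize}
\item Disjoint union is the free product.
\item Stitching the terminal end of $e$ to the initial end of $f$ imposes $m_e^+=m_f$.
\item Deleting a long strand $e$ imposes $m_e=1$.
\item Unzipping $e$, where $m^+_{e_1}m^+_{e_2}=m_e$ and $m_e^+=m_{e_3}m_{e_4}$, imposes $\ell_e^{-1}m^+_{e_1}\ell_e=m_{e_3}$. If $e$ ends in a cap instead, the disk unzip imposes nothing.
\item Switching $e$ replaces $(m_e,\ell_e)$ by $((m_e^+)^{-1},\ell_e^{-1})$. The adjoint replaces every $(m_e,\ell_e)$ by $(m_e^+,\ell_e^{-1})$.
\end{itemize}
When a new edge follows a path of old ones, it receives the meridian of the first and the product of their longitudes. Each imposed relation turns $H_S$ into $H_{S'}$, whose rank is smaller by one. So attaching the corresponding 2-cell to $K(\pi,1)$ creates no second homology, and the result is again a marked group.

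Now let $T$ be a knotted foam with exterior $X$, based on $\partial B^4$. The graph $S\times\{1\}\times\{\mathrm{pt}\}$ lies in $\partial X$. Join its vertices to the base point, by standard paths in $\partial B^4$ for the ends and by arbitrary paths otherwise. Each edge $e$ then gives a loop $\ell_e$, and the boundary of a transverse square at its start gives $m_e$. Changing the arbitrary paths is a gauge transformation. Call the result $G(T)$.

\begin{proposition}\label{prop:G}
$G(T)\in\calG(S)$, and $G$ commutes with the operations.
\end{proposition}

\begin{proof}
Condition (1) holds in the three-holed sphere around a vertex. By Alexander duality, $H_i(X)\cong H^{3-i}(\Sigma_S,\partial\Sigma_S)$ for $i=1,2$. We compute with the 1-cells $e\times\mathrm{pt}$ and $v\times S^1$, and with the 2-cells $e\times S^1$ and the cap disks. For $i=1$ this gives (2).

A relative 1-cocycle has equal values on $u\times S^1$ and $v\times S^1$ when $u$ and $v$ are adjacent, and has value $0$ at ends and caps. As $S$ is anchored, it vanishes on every $v\times S^1$. Hence $H_2(X)$ is generated by the tori $m_e\times S^1$. The circle factor of such a torus can be moved to an end or a cap, where it bounds a disk in $X$. So the map $\bbZ^2\to\pi$ given by the torus factors through $\bbZ$, and the torus is zero in $H_2(\pi)$. Since $H_2(X)\to H_2(\pi)$ is onto, (3) follows.

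The last assertion is van Kampen's theorem. The collar used for stitching has the group of the unlink with two meridians identified. A deletion fills in a meridian. An unzip attaches $(D^2\times I)\times S^1$ to $X$, with $\partial D^2$ reading the stated relator. A disk unzip attaches $D^3\times I$. The remaining operations do not change the exterior.
\end{proof}

For a w-tangled foam $D$ we write $G(D)$ for $G(\delta D)$. It is given by the Wirtinger presentation, as in \cite{Sa}; by the proposition it suffices to see this for a crossing, a vertex and a cap. There is a generator for each arc, and there are the vertex relations. With a suitable orientation of meridians, an arc $\alpha$ passing under $\beta$ with sign $s$ becomes $\alpha'=\beta^{-s}\alpha\beta^s$. The longitude $\ell_e$ is the product of the $\beta^s$ met along $e$.

\subsection{Cutting Down to Strands}\label{subsec:cut}
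Fix a forest $\tau$ with $n$ strands. Any $U\in\calG_n$ extends uniquely to a marked group $\cl_\tau U$ on $S$ with $\ell_e=1$ on $\tau$. Conversely, a marked group on $S$ is brought to this form by a unique gauge transformation supported at the trivalent vertices. So $\cl_\tau\colon\calG_n\to\calG(S)$ is onto.

A \emph{w-string link} is a w-tangle $D_0$ with skeleton $\uparrow_n$. Let $\cl_\tau D_0$ be the w-tangled foam made by wiring $D_0$ to the vertices and caps of $S$ with no further crossings. Then $G(\cl_\tau D_0)=\cl_\tau G(D_0)$.

\begin{lemma}\label{lem:cut}
If $D$ is a w-tangled foam and $G(D)=\cl_\tau U$ in $\calG(S)$, then there is a w-string link $D_0$ with $D=\cl_\tau D_0$ and $G(D_0)=U$.
\end{lemma}

\begin{proof}
Regard a crossing as a signed arrow, with its tail on the over-strand and its head on the under-strand. By the cap relation CP, a head can be created next to a cap, with either sign and with its tail on any arc. So all gauge transformations at caps are realized by moves. By R4 and R2, a head or a tail can be slid across a trivalent vertex, leaving a copy on each of the other two edges. Sliding a tail does not change the marked group. Sliding a head is a gauge transformation at that vertex.

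Some gauge transformation takes the Wirtinger marked group of $D$ to $\cl_\tau U$. Realize its part at the caps. Then slide all heads and tails off $\tau$, away from the roots, starting with the farthest. This terminates: sliding one end of an arrow replaces the other end by adjacent copies, and we slide these together when their turn comes. The outcome has the form $\cl_\tau D_0$. The slides make up a gauge transformation at the trivalent vertices after which $\ell_e=1$ on $\tau$. There is only one such transformation, so $G(D_0)=U$.
\end{proof}

\section{The Alexander Module}\label{sec:alex}

\begin{quote}\small\textbf{Section Summary.}
After listing some facts about group rings in~\ref{subsec:prelim}, we show in~\ref{subsec:square} that the vanishing of $H_2$ forces the rational Alexander module to have a square presentation. In~\ref{subsec:det} we take its determinant.
\end{quote}

\subsection{Preliminaries}\label{subsec:prelim}
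In this section $\pi$ is a finitely presented group with $H_2(\pi;\bbZ)=0$, and $m_1,\dots,m_n\in\pi$ form a basis of $H_1(\pi;\bbZ)\cong\bbZ^n$. By Stallings' theorem \cite{St}, each lower central quotient $\Gamma=\Gamma_q=\pi/\gamma_{q+1}\pi$ is free nilpotent on the $m_i$. Hence there are Magnus expansions
\begin{align*}
\theta\colon\pi&\to\Ass_n=\bbQ\langle\!\langle x_1,\dots,x_n\rangle\!\rangle, & m_i&\mapsto e^{x_i},\\
\theta_p\colon\pi&\to\Lambda_p=\Fp\langle\!\langle X_1,\dots,X_n\rangle\!\rangle, & m_i&\mapsto 1+X_i.
\end{align*}

Modules are left modules unless we say otherwise. Matrices act on row vectors from the right, and $\epsilon$ is the augmentation. Let $I_\pi\subset\bbZ\pi$ be the augmentation ideal, and put $dg=g-1$, so that $d(gh)=dg+g\,dh$. The \emph{relative Alexander module} and its rational reductions are
\[
M=I_\pi\Big/\sum_i\bbZ\pi\,dm_i,\qquad M_q=\bbQ\Gamma_q\otimes_{\bbZ\pi}M .
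\]

We use the following standard facts.
\begin{enumerate}
\item[(A)] $\bbZ\Gamma$ is Noetherian and has finite global dimension \cite{MR}. Every simple module over the integral group ring of a finitely generated nilpotent group is finite \cite{Ha}.
\item[(B)] For $k=\bbQ$ or $\Fp$, the ring $k\Gamma$ embeds in its completion $\widehat{k\Gamma}$ at the augmentation ideal \cite{Pa}. So a square matrix over $k\Gamma$ with invertible augmentation is injective. The augmentation ideal is polycentral and has the Artin--Rees property, and $\widehat{\Fp\Gamma}$ is Noetherian and flat over $\Fp\Gamma$; see \cite{Mc} and \cite[Chapter 11]{Pa}.
\item[(C)] Finitely generated projective $\bbQ\Gamma$-modules are stably free, and $K_1(\bbQ\Gamma)$ is generated by $\bbQ^\times$ and $\Gamma$. This is \cite{FH}, applied repeatedly to twisted Laurent extensions of regular rings.
\item[(D)] $\Lambda_p$ is a semifir \cite[Sections 2.3 and 2.9]{Co}. That is, if matrices over $\Lambda_p$ satisfy $XY=0$, there is an invertible $E$ with
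\[
XE^{-1}=\begin{pmatrix}X_1&0\end{pmatrix},\qquad EY=\begin{pmatrix}0\\Y_1\end{pmatrix},
\]
where the two block decompositions match.
\item[(E)] Over a non-zero Noetherian ring $R$, an injection $R^s\to R^t$ has $s\le t$. If $s=t$, its image meets every non-zero submodule non-trivially. Both statements follow from the additivity of uniform dimension \cite{MR}.
\end{enumerate}

\subsection{Square Presentations}\label{subsec:square}

\begin{theorem}\label{thm:square}
For every $q\ge1$, the $\bbQ\Gamma_q$-module $M_q$ has a square presentation matrix.
\end{theorem}

The idea is as follows. As $H_2(\pi)=0$, each surplus relator comes with an identity among relators. Near the trivial representation these identities eliminate the surplus. Near any other finite representation they may degenerate, but they stay independent, and over a semifir independence is enough. Finally, a nilpotent group has enough finite representations to detect projective dimension.

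\begin{proof}
\textbf{The identities.} Present $\pi$ with generators $m_1,\dots,m_n,y_1,\dots,y_a$ and $b$ relators. Let $(A'\mid A)$ be the Fox matrix, where the $b\times a$ block $A$ belongs to the $y_j$. Then $M=\coker A$.

Since the $m_i$ generate $H_1(\pi)$, the map $\epsilon(A)\colon\bbZ^b\to\bbZ^a$ is onto. Since they are independent, its kernel equals that of $\epsilon(A'\mid A)$, which is the second homology of the presentation complex. By Hopf's theorem and $H_2(\pi)=0$, this consists of spherical classes. So there is a $(b-a)\times b$ matrix $B$ over $\bbZ\pi$ with
\[
BA=0,
\]
such that the rows of $\epsilon(B)$ are a basis of $\ker\epsilon(A)$. Choose integer matrices $C$ and $C'$ with $\epsilon(CA)=1$ and $\epsilon(BC')=1$. By (B), both $CA$ and $B$ are injective over $\Fp\Gamma$, for every prime $p$.

\smallskip\noindent\textbf{Near a finite representation.} Let $M_{(p)}=\Fp\Gamma\otimes_{\bbZ\pi}M$. Let $V$ be a finite right $\Fp\Gamma$-module, given by $\rho\colon\Gamma\to GL_v(\Fp)$. We claim that
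\begin{equation}\label{eq:tor}
\Tor_j^{\Fp\Gamma}(V,M_{(p)})=0\qquad\text{for } j\ge2 .
\end{equation}

Put $\hat R=\widehat{\Fp\Gamma}$. Let $\hat V=\hat R\otimes_{\Fp}V$, with $\hat R$ acting on the left and $\Gamma$ acting diagonally on the right. For any module $N$ we have $\hat V\otimes_{\Fp\Gamma}N\cong\hat R\otimes_{\Fp\Gamma}(V\otimes_{\Fp}N)$. So $\hat V$ is flat over $\Fp\Gamma$, by (B).

The formula $\sigma(g)=\theta_p(g)\rho(g)$ defines a ring homomorphism from $\bbZ\pi$ to the $v\times v$ matrices over $\Lambda_p$. Write a bar for the map $\Lambda_p\to\hat R$, $X_i\mapsto m_i-1$. It takes $\theta_p(g)$ to the class of $g$, because the $m_i$ generate every nilpotent quotient of $\pi$. So tensoring with $\hat V$ turns a matrix $X$ into $\bar\sigma(X)$. By flatness, $\bar\sigma(B)$ and $\bar\sigma(CA)$ are injective.

Apply (D) to $\sigma(B)\sigma(A)=0$, and then pass to $\hat R$. We get an invertible $E$ with
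\[
\bar\sigma(B)E^{-1}=\begin{pmatrix}B_1&0\end{pmatrix},\qquad E\,\bar\sigma(A)=\begin{pmatrix}0\\A_1\end{pmatrix},
\]
where $B_1$ has $t$ columns, $A_1$ has $s$ rows, and $s+t=bv$. Since $B_1$ is injective, (E) gives $t\ge(b-a)v$, and so $s\le av$. On the other hand $\bar\sigma(CA)=C_1A_1$ for some $av\times s$ matrix $C_1$, and this product is injective. Hence $C_1$ is injective and $s=av$. The image of $C_1$ meets $\ker A_1$ trivially, so $A_1$ is injective by (E).

Thus $\hat V\otimes M_{(p)}=\coker A_1$ has projective dimension at most one over $\hat R$. Now $\hat V$ takes a free resolution of $M_{(p)}$ to a free $\hat R$-resolution of this module, and $\Fp\otimes_{\hat R}\hat V=V$. Therefore $\Tor_j^{\Fp\Gamma}(V,M_{(p)})=\Tor_j^{\hat R}(\Fp,\coker A_1)$, which proves \eqref{eq:tor}.

\smallskip\noindent\textbf{Back to characteristic zero.} The $\bbZ$-torsion of $\bbZ\Gamma\otimes M$ is a finitely generated submodule, so some integer $h\ge1$ kills it. Put $R=\bbZ[1/h]\Gamma$ and $N=R\otimes M$, so that $N$ has no $\bbZ$-torsion. By (A), $N$ has a finite resolution
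\[
0\to P_j\to P_{j-1}\to\dots\to P_0
\]
by finitely generated projectives. Take $j$ minimal, and suppose that $j\ge2$.

The right module $L=\coker(P_{j-1}^*\to P_j^*)$ is non-zero, for otherwise $P_j\to P_{j-1}$ would split and the resolution could be shortened. So $L$ has a simple quotient $V$. As $R$ is a quotient of $\bbZ[\Gamma\times\bbZ]$, the module $V$ is finite by (A). It is killed by a prime $p\nmid h$. We have
\[
\Tor_j^R(V,N)=\ker(V\otimes P_j\to V\otimes P_{j-1})=\Hom_R(L,V)\ne0 .
\]
But $N$ has no $p$-torsion, so $P_*/p$ resolves $N/p=M_{(p)}$, and the group on the left is $\Tor_j^{\Fp\Gamma}(V,M_{(p)})$. This contradicts \eqref{eq:tor}.

Hence $M_q=\bbQ\otimes N$ has projective dimension at most one. By (C) it has a resolution $0\to(\bbQ\Gamma)^r\to(\bbQ\Gamma)^{r'}$. Here $r\le r'$ by (E). Also $r\ge r'$, because $\bbQ\otimes_{\bbQ\Gamma}M_q=0$.
\end{proof}

\subsection{The Determinant}\label{subsec:det}
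Let $\attr_n^s$ be the completed space of cyclic words in $x_1,\dots,x_n$, modulo words of length at most one. For an invertible matrix $X$ over $\Ass_n$ put
\[
\Det X=\tr\Tr\log\bigl(\epsilon(X)^{-1}X\bigr)\in\attr_n^s ,
\]
where $\Tr$ is the matrix trace and $\tr$ is the passage to cyclic words. Since $\tr\Tr$ kills commutators, the Baker--Campbell--Hausdorff formula gives $\Det(XY)=\Det X+\Det Y$. Clearly $\Det$ is additive on block triangular matrices. It vanishes on $\bbQ^\times$. It also vanishes on $\theta(\pi)$, because the trace of a Lie series lies in degree one.

Modulo degrees above $q$, the map $\theta$ factors through $\bbQ\Gamma_q$. A square presentation matrix of $M_q$ has invertible augmentation, since $\bbQ\otimes_{\bbQ\Gamma}M_q=0$.

\begin{proposition}\label{prop:omega}
There is a unique $\omega=\omega(\pi;m_1,\dots,m_n)\in\attr_n^s$ such that $\omega=\Det\theta(Q)$ in degrees at most $q$, for every $q$ and every square presentation matrix $Q$ of $M_q$.
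\end{proposition}

\begin{proof}
Let $Q$ and $Q'$ be two such matrices, with surjections $f$ and $f'$ from free modules onto $M_q$. As in Schanuel's lemma, $(f,0)$ and $(0,f')$ differ by an automorphism of the direct sum of these free modules. Their kernels are the images of $Q\oplus1$ and $1\oplus Q'$, which are injective by (B). So $Q\oplus1=E(1\oplus Q')E'$, with $E$ and $E'$ invertible over $\bbQ\Gamma_q$. By (C), $E$ and $E'$ contribute nothing to $\Det$. Finally, a square presentation matrix of $M_{q+1}$ reduces to one of $M_q$, so the truncations are compatible.
\end{proof}

\begin{example}
For a long 2-knot with Alexander polynomial $\Delta$, the series $\omega$ is $\log\Delta(e^x)$ without its constant and linear terms. Rational coefficients are needed in Theorem~\ref{thm:square}: the 2-twist-spun trefoil has the finite module $\bbZ[t^{\pm1}]/(3,t+1)$, which has no square presentation over $\bbZ[t^{\pm1}]$.
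\end{example}

\section{Trees and Wheels}\label{sec:tw}

\begin{quote}\small\textbf{Section Summary.}
We combine the longitudes with $\omega$ into one invariant $\zeta$. In~\ref{subsec:subst} we show that operations act on $\zeta$ by universal polynomial formulae. In~\ref{subsec:compare} we show that for w-string links, $\zeta$ and $\log Z$ differ by a polynomial change of coordinates.
\end{quote}

Let $\lie_n\subset\Ass_n$ be the completed free Lie algebra, and put $\calZ_n=(\lie_n)^n\oplus\attr_n^s$. For $U=(\pi;m_i;\ell_i)\in\calG_n$ define
\[
\zeta(U)=(\lambda_1,\dots,\lambda_n;\,\omega)\in\calZ_n,\qquad\lambda_i=\log\theta(\ell_i).
\]
A map between completed graded spaces is \emph{polynomial} if each of its coordinates is a polynomial in finitely many coordinates of the source. For example, $\zeta$ of a disjoint union is polynomial in $\zeta$ of the parts. Indeed the lists of $\lambda_i$ are concatenated, and the $\omega$'s add because the presentation matrices form a block sum.

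\subsection{Substitutions}\label{subsec:subst}

\begin{definition}
A \emph{substitution} $P$ is a list of words $r_1,\dots,r_{n-n'}$, $m'_1,\dots,m'_{n'}$, $\ell'_1,\dots,\ell'_{n'}$ in the letters $m_1,\dots,m_n,\ell_1,\dots,\ell_n$. We require that after Abelianization the $r_j$ and $m'_i$ form a basis of $\bbZ m_1\oplus\dots\oplus\bbZ m_n$. For $U=(\pi;m_i;\ell_i)\in\calG_n$, let $PU=(\pi';m'_i;\ell'_i)$, where $\pi'$ is $\pi$ modulo the relations $r_j=1$.
\end{definition}

The $r_j$ are independent in $H_1(\pi)$, so $PU\in\calG_{n'}$, as in Section~\ref{subsec:marked}.

\begin{proposition}\label{prop:subst}
For each substitution $P$ there is a polynomial map $\calZ_n\to\calZ_{n'}$ that takes $\zeta(U)$ to $\zeta(PU)$ for all $U\in\calG_n$.
\end{proposition}

\begin{proof}
\textbf{Trees.} Let $\theta'$ be the Magnus expansion of $\pi'$, and let $z_i=\log\theta'(m_i)\in\lie_{n'}$. Define $\phi\colon\Ass_n\to\Ass_{n'}$ by $x_i\mapsto z_i$. Then $\theta'=\phi\circ\theta$ on $\pi$, since the $m_i$ generate every nilpotent quotient. So the $z_i$ satisfy the $n$ equations
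\[
r_j=1,\qquad m'_i=e^{x_i},
\]
in which the letters $m_k$ and $\ell_k$ stand for $e^{z_k}$ and $e^{\phi(\lambda_k)}$. Take logarithms. The letters $\ell_k$ have exponent sum zero in these words. Hence in each degree the left sides consist of a fixed invertible integer matrix applied to the parts of the $z_k$ of that degree, plus polynomials in $\lambda$ and in the lower parts of $z$. By induction $z$ is polynomial in $\lambda$, and then so is $\lambda'$.

\smallskip\noindent\textbf{Wheels.} The augmentation ideal of $\Ass_n$ is a free left module on the $e^{x_k}-1$. Define a $\bbZ\pi$-linear map $\partial\colon I_\pi\to(\Ass_n)^n$ by
\[
\theta(u)=\sum_k(\partial_ku)(e^{x_k}-1).
\]
Let $J$ be the $n\times n$ matrix with rows $\partial(dr_j)$ and $\partial(dm'_i)$. It is polynomial in $\lambda$, and $\epsilon(J)$ is the fixed invertible matrix above. So it suffices to prove
\begin{equation}\label{eq:gluing}
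\omega(PU)=\phi\bigl(\omega(U)+\Det J\bigr).
\end{equation}
(The map $\phi$ is defined on $\attr_n^s$ because each $z_i$ is a Lie series.)

Fix $q$, and let $\mathsf A=\bbQ\Gamma_q\otimes I_\pi$. The $dm_i$ are linearly independent in $\mathsf A$. Indeed, $\partial$ followed by $\Ass_n\to\widehat{\bbQ\Gamma_q}$ takes them to the standard basis, and (B) applies. Let $Q$ be a square presentation matrix of $M_q$, and lift its generators to a column $\mathbf e$ of elements of $\mathsf A$. By this independence, $\mathsf A$ is presented by generators $d\mathbf m,\mathbf e$ and relations $Q'\,d\mathbf m+Q\,\mathbf e=0$, for some matrix $Q'$.

Write the column of the $dr_j$ and $dm'_i$ as $J'\,d\mathbf m+J''\,\mathbf e$. The ideal $I_{\pi'}$ is the quotient of $\bbZ\pi'\otimes_{\bbZ\pi}I_\pi$ by the $dr_j$. So the module $M_q$ of $PU$ is presented by the image of the square matrix
\[
\begin{pmatrix}J'&J''\\Q'&Q\end{pmatrix}.
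\]
Apply $\theta$ to the entries, and work modulo degrees above $q$. The relations give $\partial\mathbf e=-Q^{-1}Q'$, so $J=J'-J''Q^{-1}Q'$ is the Schur complement of $Q$. Thus the displayed matrix has $\Det$ equal to $\Det Q+\Det J$, and \eqref{eq:gluing} follows from Proposition~\ref{prop:omega}.
\end{proof}

\subsection{The Relationship with w-Tangles}\label{subsec:compare}
We use the following from \cite[Sections 5.1, 5.2 and 6.3]{WKO}. On w-string links, every group-like homomorphic expansion is the standard one, which sends a crossing to the exponential of an arrow. It is universal: $f\mapsto f\circ Z$ identifies the linear functionals on the part of $\Asw(\uparrow_n)$ of degree at most $k$ with the invariants of type $k$. Also, $\Asw(\uparrow_n)$ is the completed enveloping algebra of its primitives $\calP_n$, and $\calP_n\cong\calZ_n$ as graded vector spaces.

For a w-string link $D$ we write $\zeta(D)$ for $\zeta(G(D))$.

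\begin{proposition}\label{prop:compare}
There is a polynomial map $W_n\colon\calZ_n\to\Asw(\uparrow_n)$ with $Z(D)=W_n(\zeta(D))$ for every w-string link $D$. A polynomial on $\calZ_n$ that vanishes at every $\zeta(D)$ is zero.
\end{proposition}

\begin{proof}
\textbf{The degree $k$ part $\zeta_k$ is of type $k$.} Replace the signs of the crossings of a diagram by independent variables. Solve the Wirtinger relations degree by degree: an arc $\alpha$ is sent to $e^{z_\alpha}$, where $z_\alpha=x_i$ on the first arc of strand $i$, and $z_{\alpha'}=e^{-s\operatorname{ad}z_\beta}z_\alpha$ at a crossing with variable $s$. Call the \emph{excess} of a monomial its degree in these variables minus its degree in the $x_i$. By induction, all terms of $z_\alpha$ have excess at most $-1$. So the terms of $\beta^s$ and of $\lambda_i$ have excess at most $0$.

The Wirtinger presentation gives a square presentation matrix of $M$. It has one generator for each arc other than the first arcs, and one relation
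\[
d\alpha'=\beta^{-s}\,d\alpha+\beta^{-s}(\alpha-1)\frac{\beta^s-1}{\beta-1}\,d\beta
\]
for each crossing. The terms of $\alpha-1$ have excess at most $-1$, and those of the fraction at most $1$. So the matrix has excess at most $0$. Its augmentation does not involve the variables, and so its $\Det$ has excess at most $0$ as well.

Hence $\zeta_k$ is a polynomial of degree at most $k$ in the variables. Setting a variable to $0$ makes its crossing virtual. An alternating sum over $k+1$ crossings is a $(k+1)$-fold difference of this polynomial, and vanishes.

\smallskip\noindent\textbf{A triangular map.} Give each coordinate on $\calP_n$ its degree as weight. By the Poincar\'e--Birkhoff--Witt theorem, $f\mapsto f\circ\exp$ identifies the functionals of degree at most $k$ on $\Asw(\uparrow_n)$ with the polynomials of weight at most $k$ on $\calP_n$. Universality now has two consequences. First, no non-zero polynomial vanishes at every $\log Z(D)$. Second, $\zeta(D)=\Psi(\log Z(D))$ for a map $\Psi\colon\calP_n\to\calZ_n$ of the form
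\[
\Psi(\xi)_k=L_k(\xi_k)+(\text{a polynomial in }\xi_1,\dots,\xi_{k-1}),
\]
with $L_k$ linear. The trivial string link shows that $\Psi(0)=0$.

\smallskip\noindent\textbf{The diagonal blocks are invertible.} Suppose $L_1,\dots,L_{k-1}$ are invertible. If $\zeta(D)$ vanishes below degree $k$, then so does $\log Z(D)$, and $\zeta_k(D)$ lies in the image of $L_k$. We show that such values span the degree $k$ part of $\calZ_n$. As the dimensions agree, $L_k$ is then invertible.

Fix $i$ and a word $w$ in $m_1,\dots,m_n,y$. Here $m_j$ is the first arc of strand $j$, and $y$ is the last arc of strand $i$. Let strand $i$ pass under these arcs as $w$ dictates, with no other crossings. The group is $\langle m_1,\dots,m_n,y\mid y=w^{-1}m_iw\rangle$. We have $\ell_i=w$, the other longitudes are trivial, and $M$ is presented by the $1\times1$ matrix
\[
1-w^{-1}(m_i-1)\frac{\partial w}{\partial y}.
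\]
If $w$ is an iterated commutator of length $k$ in the $m_j$, then $\omega=0$ and $\lambda_i$ begins with the corresponding Lie monomial. These values span the degree $k$ part of $(\lie_n)^n$.

For $k\ge2$ take $w=[m_{j_1},[\dots,[m_{j_{k-1}},y]\dots]]$, where $[g,h]=ghg^{-1}h^{-1}$. Then $\lambda_i$ vanishes below degree $k$, and $\theta(\partial w/\partial y)$ begins with $x_{j_1}\cdots x_{j_{k-1}}$. So $\omega$ begins with $-\tr(x_ix_{j_1}\cdots x_{j_{k-1}})$, and we obtain all cyclic words of length $k$.

Thus $\Psi$ has a polynomial inverse. Both assertions follow, with $W_n=\exp\circ\,\Psi^{-1}$.
\end{proof}

\section{The Extension}\label{sec:ext}

\begin{quote}\small\textbf{Section Summary.}
We define $\bar Z$ on all marked groups. Each property it needs is a polynomial identity in $\zeta$ which is known for diagrams, and therefore holds always.
\end{quote}

\subsection{Proof of Theorem~\ref{thm:main}}
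By Proposition~\ref{prop:G}, it is enough to define $\bar Z$ on the sets $\calG(S)$ so that it commutes with the operations and $\bar Z(G(D))=Z(D)$.

Let $\tau$ be a forest for $S$ with $n$ strands. Wiring an arrow diagram on $\uparrow_n$ to the $Z$-values of the vertices and caps of $S$ gives a linear map $\cl^Z_\tau\colon\Asw(\uparrow_n)\to\Asw(S)$, which does not lower degrees. This is where the KV solution enters. Since $Z$ is homomorphic, $Z(\cl_\tau D_0)=\cl^Z_\tau Z(D_0)$. For $U\in\calG_n$ put
\[
\bar Z_\tau(U)=\cl^Z_\tau W_n(\zeta(U)).
\]
By Lemma~\ref{lem:cut} and Proposition~\ref{prop:compare},
\begin{equation}\label{eq:agree}
\bar Z_\tau(U)=Z(D)\quad\text{whenever $D$ is a w-tangled foam with } G(D)=\cl_\tau U .
\end{equation}

\begin{lemma}\label{lem:key}
Let $O$ be the identity or a unary operation, from skeleton $S$ to skeleton $S'$. Let $\tau$ and $\tau'$ be forests for $S$ and $S'$. If $O(\cl_\tau U)=\cl_{\tau'}U'$ in $\calG(S')$, then $O\bar Z_\tau(U)=\bar Z_{\tau'}(U')$.
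\end{lemma}

\begin{proof}
By hypothesis, $U'$ is obtained from $U=(\pi;m_i;\ell_i)$ in three steps.
\begin{enumerate}
\item Form $O(\cl_\tau U)$.
\item Apply a gauge transformation by some elements $g_1,\dots,g_r$ at the $r$ caps of $S'$.
\item Apply the gauge transformation at trivalent vertices that makes $\ell_e=1$ on $\tau'$, and keep the marks of the strands.
\end{enumerate}
The new group is a quotient of $\pi$, so we may take $g_j\in\pi$. We record these elements as extra longitudes. Let $U^+\in\calG_{n+r}$ have as its group the free product of $\pi$ with the free group on $m_{n+1},\dots,m_{n+r}$, and put $\ell_{n+j}=g_j$.

For any $Y\in\calG_{n+r}$, let $P_0Y\in\calG_n$ be the result of deleting the last $r$ strands. Let $PY$ be the result of applying the three steps to $P_0Y$, with $\ell_{n+j}$ in place of $g_j$. Then $P_0U^+=U$ and $PU^+=U'$, and for every $Y$,
\begin{equation}\label{eq:family}
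O(\cl_\tau P_0Y)=\cl_{\tau'}PY .
\end{equation}

Both $P_0$ and $P$ are substitutions. Indeed, all relators and new marks are fixed words in the marks of $Y$. The relators and the new meridians are products of conjugates of the $m_i^{\pm1}$. By the description of $H_{S'}$ in Section~\ref{subsec:marked}, there are $n+r$ of them and they generate $\bbZ^{n+r}$. So by Proposition~\ref{prop:subst}, both sides of
\begin{equation}\label{eq:identity}
O\bar Z_\tau(P_0Y)=\bar Z_{\tau'}(PY)
\end{equation}
are polynomial functions of $\zeta(Y)$.

Suppose that $Y$ comes from a w-string link. Then $\cl_\tau P_0Y=G(D)$ for a w-tangled foam $D$, and $\cl_{\tau'}PY=G(OD)$ by \eqref{eq:family}. By \eqref{eq:agree}, Equation~\eqref{eq:identity} reads $OZ(D)=Z(OD)$, which is true. By the last assertion of Proposition~\ref{prop:compare}, \eqref{eq:identity} therefore holds for all $Y$. Take $Y=U^+$.
\end{proof}

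Define $\bar Z(\cl_\tau U)=\bar Z_\tau(U)$. Lemma~\ref{lem:key} for the identity shows that this depends neither on $\tau$ nor on $U$. The other cases of the lemma show that $\bar Z$ commutes with all unary operations, including stitching. Equation~\eqref{eq:agree} says that $\bar Z(G(D))=Z(D)$.

For a disjoint union, use the union of two forests. We need
\[
W_{n+n'}(\zeta(U\sqcup U'))=W_n(\zeta(U))\sqcup W_{n'}(\zeta(U')).
\]
This is a polynomial identity in $\zeta(U)$ and $\zeta(U')$, and it holds for pairs of w-string links. By Proposition~\ref{prop:compare}, applied to one variable at a time, it holds always. \qed

\subsection{Proof of Corollary~\ref{cor:KV}}
The map $\delta$ is onto $\rTF$ and commutes with the operations. So it maps each power of the augmentation ideal onto the corresponding power, and induces a surjection from the anchored part of $\Asw$ to the projectivization of $\rTF$. Let $Z$ be any group-like homomorphic expansion of $\wTFo$. Since $\bar Z\circ\delta=Z$, the restriction of $\bar Z$ to $\rTF$ is filtered, and its associated graded map is a left inverse of this surjection. Hence the surjection is an isomorphism, and the restriction is a group-like homomorphic expansion of $\rTF$.

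Conversely, let $Z'$ be a group-like homomorphic expansion of $\rTF$. A homomorphic expansion of $\wTFo$ amounts to values on the crossings, vertices and caps that satisfy the equations of \cite[Section 6.3]{WKO}. These equations come from identities between anchored foams, so the values of $Z'\circ\delta$ satisfy them. They define a unique $Z$, and $Z=Z'\circ\delta$ on anchored foams. Thus $Z'$ is the restriction of $\bar Z$, and the two constructions are mutually inverse. The statement about KV solutions now follows from \cite[Theorem 4.9]{WKO2}. \qed

\section{Odds and Ends}

\subsection{Closed components}\label{subsec:closed}
We do not know whether Theorem~\ref{thm:main} holds for skeleta that are not anchored, even for ribbon foams. Our proof needs $H_2(\pi)=0$, and without this hypothesis Theorem~\ref{thm:square} is false. The link formed by the spun torus of the trefoil and the axis of spinning has group $\bbZ\times\pi_1(S^3\setminus\text{trefoil})$. Its module $M_1$ is $\bbQ[s^{\pm1},t^{\pm1}]/(s-1,\,t^2-t+1)$, which has no square presentation.

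\subsection{In what sense is the extension unique?}
On 2-string links $\bar Z=W_n\circ\zeta\circ G$ does not depend on the KV solution. By Proposition~\ref{prop:compare}, it is the only extension of $Z$ that is polynomial in $\zeta$. We make no claim that $\bar Z$ is universal for a finite type theory of non-ribbon foams.

\subsection{Higher dimensions}
For $k\ge2$, the exterior of a framed string link of cylinders $S^k\times I$ in $B^{k+3}$ has first homology free on the meridians and no second homology. Its marked group therefore lies in $\calG_n$, and $\bar Z$ is defined on these string links too.

\section{Glossary of Notation}

\noindent\begin{tabular}{lll}
$\Gamma_q$ & lower central quotient & \ref{subsec:prelim}\\
$\delta$ & the tubing map & \ref{subsec:top}\\
$\zeta=(\lambda;\omega)$ & longitudes and determinant, in $\calZ_n$ & \ref{sec:tw}\\
$\theta$, $\theta_p$ & Magnus expansions & \ref{subsec:prelim}\\
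$\tau$, $\cl_\tau$ & a forest, and closing up along it & \ref{subsec:top}, \ref{subsec:cut}\\
$G$, $\calG(S)$, $\calG_n$ & marked groups & \ref{subsec:marked}\\
$M$, $M_q$ & relative Alexander modules & \ref{subsec:prelim}\\
$W_n$ & $Z$ as a function of $\zeta$ & \ref{subsec:compare}
\end{tabular}

\end{document}
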